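\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6in,8.6in},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Id}{\operatorname{Id}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The P\'olya--Szeg\H{o} buckling inequality on the hyperbolic space]
{The P\'olya--Szeg\H{o} buckling inequality on the hyperbolic space via rearranged Bessel pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the second order Poincar\'e inequality $\int(\Delta u)^2\ge\Lambda\int|\nabla u|^2$ on open subsets of $\hn$ of prescribed volume. We prove that geodesic balls are the only optimal sets, for every volume if $N\ge25$, and up to the volume of the unit ball in every dimension $N\ge2$. In these ranges this settles the hyperbolic form of the P\'olya--Szeg\H{o} conjecture on the buckling load, with no assumption on the sign of the eigenfunction or on the shape of the set. We also prove the conjecture in every dimension on manifolds with $\mathrm{Ric}\ge N-1$, for sets filling at most half of the volume.
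\end{abstract}

\maketitle

\section{Introduction}

Let $\hn$, $N\ge2$, be the hyperbolic space of curvature $-1$. The bottom of the spectrum of $-\Delta$ on $\hn$ is $(N-1)^2/4$, and the same number is the best constant in the second order Poincar\'e inequality
\begin{equation}\label{poin}
\int_{\hn}(\Delta u)^2\ge\Big(\frac{N-1}{2}\Big)^2\int_{\hn}|\nabla u|^2,\qquad u\in C_c^\infty(\hn),
\end{equation}
see \cite{NN}. This constant is not attained, and much work has gone into measuring the gap. Remainder terms of Hardy type were found in \cite{BG,BGG}. Berchio, Ganguly and Roychowdhury \cite{BGR} then used Bessel pairs \cite{GM,FLLM} to obtain exact remainders for the radial operators, and the corresponding inequalities for the full ones. These improvements single out a pole, and their proofs expand $u$ in spherical harmonics around it.

There is also a way of measuring the gap which is invariant under isometries. For a bounded open set $\Omega\subset\hn$ put
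\[
\Lambda(\Omega):=\inf_{u\in C_c^\infty(\Omega)\setminus\{0\}}\frac{\int(\Delta u)^2}{\int|\nabla u|^2},
\]
and ask for the least value of $\Lambda(\Omega)$ when the volume of $\Omega$ is given. At the first order the corresponding question is answered by the Faber--Krahn inequality. At the second order, $\Lambda(\Omega)$ is the buckling load of a clamped plate, and the expected answer is
\begin{equation}\label{PS}
\Lambda(\Omega)\ge\Lambda(B)\qquad\text{for a ball $B$ with $|B|=|\Omega|$.}
\end{equation}
In flat space this is the conjecture of P\'olya and Szeg\H{o} \cite{PS}.

The difficulty is that the first eigenfunction may change sign. Szeg\H{o} \cite{Sz} proved the flat inequality when it does not. Talenti \cite{Ta} proposed to rearrange the positive and the negative part on two separate balls. This method led to the proof of Rayleigh's conjecture for the vibrating plate in dimensions $2$ and $3$ \cite{Na,AB}, but for buckling it gives \eqref{PS} only up to a constant factor \cite{AL}. Very recently Dai, Sun and Zhang \cite{DSZ} proved the flat conjecture up to dimension $47$ by a calibration argument, and we refer to their paper for the history of the problem. For the vibrating plate in dimensions $4$ and $5$ see \cite{DSZ2,Su}. In curved spaces, Krist\'aly extended the two-ball method for the vibrating plate: to small domains in dimensions $2$ and $3$ under negative curvature \cite{K1}, and to positive Ricci curvature \cite{K2}. We know of no published proof of \eqref{PS} in $\hn$ for general sets, in any dimension or range of volumes.

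In this paper we prove \eqref{PS} in $\hn$, with its equality case, for all volumes when $N\ge25$ and for an explicit range of volumes in every dimension, see Theorems \ref{main} and \ref{crit}. For $2\le N\le24$ and large volumes we only obtain \eqref{PS} with a loss of a factor $(\frac{N+1}{N-1})^2$ in the volume, see Theorem \ref{rest}.

The proof uses a Bessel pair, as in \cite{BGR}, but the distance from the pole is replaced by the volume radius of the level sets of
\[
P=|\nabla u|^2+2G(u).
\]
This is a $P$-function in the spirit of Weinberger \cite{We}, except that $G$ is not prescribed: it is built from the flux of $\nabla u$ through the level sets of $u$. Bochner's formula and the isoperimetric inequality then give an estimate, Theorem \ref{hess}, in which a change of sign of $u$ produces a gain. The negative curvature spoils this estimate by a term which vanishes for radially decreasing functions but has the wrong sign in general. Talenti's estimates have the opposite features: they contain a term of the same kind with the good sign, and they lose when $u$ changes sign. A suitable combination of the two proves \eqref{PS}.

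Section \ref{results} contains the notation and the main results. In Section \ref{abstract} we state two estimates valid for arbitrary functions. We derive the main results from them in Section \ref{proofs}, and prove them in Section \ref{abstractproofs}. The Appendix deals with positive curvature.

\section{Main results}\label{results}

\subsection{Notations}
We write $|E|$ for the volume of $E$ and $B_r$ for a geodesic ball of radius $r$. The volume element is omitted from integrals. It is convenient to label balls by their volume: for $m=|B_r|$ we set
\[
I(m):=\Per(B_r),\qquad \psi(m):=I(m)\tanh r .
\]
The isoperimetric inequality in $\hn$ reads $\Per(E)\ge I(|E|)$. Since $dm=I\,dr$, differentiation in $m$ gives
\begin{equation}\label{psi}
I'=(N-1)\coth r,\qquad \psi'=N-\tanh^2r,\qquad \frac{N-\psi'}{\psi^2}=\frac1{I^2}.
\end{equation}
Hence $I$ and $\psi$ are increasing, $\psi$ is concave, and $(N-1)m\le\psi(m)\le Nm$.

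Given $R>0$, let $Z>0$ be the first Dirichlet eigenfunction of a ball of radius $R$ in $\mathbb H^{N+2}$, and write its eigenvalue as $\Lambda_R+N$. Thus
\begin{equation}\label{Z}
Z''+(N+1)\coth r\,Z'+(\Lambda_R+N)Z=0,\qquad Z'(0)=Z(R)=0 .
\end{equation}
In the language of \cite{GM}, $Z$ is a positive solution for the Bessel pair formed by $\sinh^{N+1}r$ and $(\Lambda_R+N)\sinh^{N+1}r$ on $(0,R)$. The radial function
\[
U(r):=\int_r^RZ(s)\sinh s\,ds
\]
belongs to $H^2_0(B_R)$, and \eqref{Z} says that $(\Delta U)'=-\Lambda_RU'$. Therefore $\int(\Delta U)^2=\Lambda_R\int|\nabla U|^2$, and $\Lambda(B_R)\le\Lambda_R$. The flux of $U$, namely $F_*(m):=I(m)Z(r)\sinh r$, satisfies
\begin{equation}\label{Fstar}
F_*''+\Lambda_R\frac{F_*}{I^2}=0,\qquad F_*>0\ \text{ in }(0,|B_R|),\qquad F_*(0)=F_*(|B_R|)=0 .
\end{equation}

\subsection{Sharp second order Poincar\'e inequalities with prescribed volume}

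\begin{theorem}\label{main}
Let $\Omega\subset\hn$ be a bounded open set with $|\Omega|=|B_R|$. Assume that $N\ge25$ and $R>0$ is arbitrary, or that $N\ge2$ and $R\le1$. Then
\[
\int_\Omega(\Delta u)^2\ge\Lambda_R\int_\Omega|\nabla u|^2\qquad\text{for all }u\in H^2_0(\Omega),
\]
that is, $\Lambda(\Omega)\ge\Lambda(B_R)=\Lambda_R$. If $\Lambda(\Omega)=\Lambda_R$, then $\Omega$ is a geodesic ball up to a set of measure zero.
\end{theorem}

Both cases follow from a single criterion, which involves only the ball.

\begin{theorem}\label{crit}
Let $N\ge2$ and $R>0$. The conclusions of Theorem \ref{main} hold whenever
\begin{equation}\label{cond}
\Lambda_R\,|B_R|\ge(3+2\sqrt2)\,\Per(B_R)\tanh R .
\end{equation}
\end{theorem}

Without any restriction on $N$ and $R$ we have the following weaker bound.

\begin{theorem}\label{rest}
Let $N\ge2$ and $R>0$. If $\Omega\subset\hn$ is a bounded open set with $|\Omega|\le\big(\frac{N-1}{N+1}\big)^2|B_R|$, then $\Lambda(\Omega)\ge\Lambda_R$.
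\end{theorem}

\begin{remark}
The constant $\Lambda_R$ decreases to $(N-1)^2/4$ as $R\to\infty$. So for $N\ge25$ Theorem \ref{main} gives the exact improvement of \eqref{poin} in terms of the volume of the support. We do not expect the number $25$ to have a geometric meaning. For $2\le N\le24$ condition \eqref{cond} fails when $R$ is large, and there \eqref{PS} remains open.
\end{remark}

\begin{remark}
The flat inequality is a limiting case. Transplant $u\in C_c^\infty(\mathbb R^N)$ to $\hn$ by setting $u_\varepsilon(\exp(\varepsilon y))=u(y)$, apply Theorem \ref{main} with the second bound in \eqref{lower} below, and let $\varepsilon\to0$. This gives \eqref{PS} in $\mathbb R^N$; compare \cite{DSZ}. There is no passage in the opposite direction, since $\hn$ has no dilations and each volume is a different problem.
\end{remark}

\section{Abstract inequalities via rearranged Bessel pairs}\label{abstract}

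Fix $R>0$ and $0<V\le|B_R|$. Let $u\in C_c^\infty(\hn)$ satisfy $|\supp u|<V$. Choose $\theta_+,\theta_->0$ with
\[
\theta_++\theta_-=1,\qquad |\{\pm u>0\}|\le\theta_\pm V ,
\]
and set
\[
E_\pm:=\{\pm u>0,\ \nabla u\ne0\},\qquad \mu_\pm(t):=|E_\pm\cap\{|u|>t\}| .
\]
By the coarea formula, $\mu_\pm$ is absolutely continuous, with $-\mu_\pm'(t)=\int_{\{u=\pm t\}}|\nabla u|^{-1}$ for a.e.\ $t>0$. By Sard's theorem it is strictly decreasing on $[0,\max(\pm u)]$. Hence the function $\sigma_\pm:=\mu_\pm(|u|)/\theta_\pm$ carries the volume measure on $E_\pm$ to $\theta_\pm\,dm$ on the interval $(0,|E_\pm|/\theta_\pm)\subset(0,V)$.

We define the \emph{fluxes} of $u$ by
\[
F_\pm(m):=\mp\frac1{\theta_\pm}\int_{E_\pm\cap\{\sigma_\pm<m\}}\Delta u,\qquad 0\le m\le V .
\]
They are Lipschitz functions vanishing at $0$. Recall that $\nabla^2u=0$ a.e.\ on $\{\nabla u=0\}$, and that $\{u=0,\ \nabla u\ne0\}$ is a null set. The divergence theorem therefore gives
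\begin{equation}\label{flux}
\theta_\pm F_\pm\big(\mu_\pm(t)/\theta_\pm\big)=\int_{\{u=\pm t\}}|\nabla u|\qquad\text{for a.e. }t>0,
\end{equation}
and $\int\Delta u=0$ gives
\begin{equation}\label{J}
\theta_+F_+(V)=\theta_-F_-(V)=:J .
\end{equation}
The number $J$ is the flux exchanged between the positive and the negative part of $u$. It vanishes if $u$ has one sign.

The first pair of estimates is essentially due to Talenti \cite{Ta}; see \cite{K1} for the curved setting.

\begin{lemma}\label{tal}
There holds
\begin{align}
\int(\Delta u)^2&\ge\sum_\pm\theta_\pm\int_0^V(F_\pm')^2\,dm,\label{T1}\\
\int|\nabla u|^2&\le\sum_\pm\theta_\pm\int_0^V\frac{\theta_\pm^2F_\pm^2}{I(\theta_\pm m)^2}\,dm.\label{T2}
\end{align}
\end{lemma}

The second estimate is the main new ingredient. Where $\nabla u\neq0$, let $e:=\nabla u/|\nabla u|$ and let $\Pi$ be the orthogonal projection onto $e^\perp$. Using the Hilbert--Schmidt norm, define
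\[
\mathcal R(u):=\inf_g\int_{\{\nabla u\ne0\}}\big|(\nabla^2u+g(u)\Id)\Pi\big|^2,
\]
where $g$ ranges over bounded Borel functions on $\mathbb R$.

\begin{theorem}\label{hess}
For every $N\ge2$ there holds
\begin{equation}\label{H}
\int(\Delta u)^2\ge(\Lambda_R+1)\int|\nabla u|^2
+\sum_\pm\theta_\pm\bigg[\frac{F_\pm(V)^2}{\psi(V)}-\int_0^V\frac{F_\pm^2}{I^2}\,dm\bigg]+\mathcal R(u).
\end{equation}
\end{theorem}

\begin{remark}
The boundary terms in \eqref{H} add up to $J^2/(\theta_+\theta_-\psi(V))$. This is the gain produced by a change of sign. The effect of the curvature is the difference between $\int|\nabla u|^2$ and $\sum\theta_\pm\int F_\pm^2/I^2$. It vanishes for radially decreasing functions in the limit $\theta_+\to1$, and it is nonpositive in general, by \eqref{T2} and the concavity of $I$.
\end{remark}

\section{Proofs of Theorems \ref{main}, \ref{crit} and \ref{rest}}\label{proofs}

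We need two one-dimensional facts about the function $p(m):=m^2/I(m)^2$.

\begin{lemma}\label{conc}
The function $p$ is concave on $(0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{psi} we have $mI'/I=(N-1)m/\psi$, so that
\[
p'=\frac{2m}{I^2}\Big(1-\frac{(N-1)m}{\psi}\Big),\qquad
\Big(\frac m{I^2}\Big)'=\frac1{I^2}\Big(1-\frac{2(N-1)m}{\psi}\Big).
\]
The last expression is nonpositive, because $\psi\le Nm\le2(N-1)m$. The factor $1-(N-1)m/\psi$ is nonnegative. It is also nonincreasing, because $\psi$ is concave and $\psi(0)=0$. Hence $p'$ is nonincreasing.
\end{proof}

\begin{lemma}\label{oned}
Let $\vartheta>0$ and $\vartheta V<|B_R|$. If $F$ is Lipschitz on $[0,V]$ and $F(0)=0$, then
\[
\int_0^V\Big((F')^2-\Lambda_R\,p(\vartheta m)\frac{F^2}{m^2}\Big)dm\ge-\frac{\vartheta}{|B_R|-\vartheta V}\,F(V)^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{Fstar}, the function $\phi(m):=F_*(\vartheta m)$ is positive on $(0,V]$ and solves $\phi''=-\Lambda_Rp(\vartheta m)\phi/m^2$. So the integrand equals
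\[
\Big(F'-\frac{\phi'}{\phi}F\Big)^2+\Big(\frac{\phi'}{\phi}F^2\Big)' .
\]
As $m\to0$ we have $\phi'/\phi=O(1/m)$ and $F^2=O(m^2)$. Thus the integral is at least $F(V)^2\phi'(V)/\phi(V)$. Since $F_*$ is concave,
\[
0=F_*(|B_R|)\le F_*(\vartheta V)+F_*'(\vartheta V)\,(|B_R|-\vartheta V),
\]
which is the required lower bound for $\phi'(V)/\phi(V)$.
\end{proof}

We now combine the estimates of Section \ref{abstract}. Let $u$, $V$, $\theta_\pm$ be as there, and put
\[
D(u):=\int(\Delta u)^2-\Lambda_R\int|\nabla u|^2 .
\]
Let $0<x\le1$ and $K:=x\Lambda_R$. Multiply \eqref{H} by $K$ and add \eqref{T1}. In the resulting lower bound for $(1+K)D(u)$, the coefficient of $\int|\nabla u|^2$ is $-(1-x)\Lambda_R\le0$, so we may apply \eqref{T2}. We get
\begin{multline*}
(1+K)D(u)\ge K\mathcal R(u)+\sum_\pm\theta_\pm\frac{K\,F_\pm(V)^2}{\psi(V)}\\
+\sum_\pm\theta_\pm\int_0^V\Big((F_\pm')^2-\Lambda_R\big[x\,p(m)+(1-x)\,p(\theta_\pm m)\big]\frac{F_\pm^2}{m^2}\Big)dm .
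\end{multline*}
By Lemma \ref{conc}, the square bracket is at most $p(\vartheta_\pm m)$, where
\[
\vartheta_\pm:=x+(1-x)\theta_\pm .
\]
If $\vartheta_\pm V<|B_R|$, Lemma \ref{oned} and \eqref{J} then yield
\begin{equation}\label{master}
(1+K)D(u)\ge K\mathcal R(u)+J^2\sum_\pm\frac1{\theta_\pm}\bigg[\frac{K}{\psi(V)}-\frac{\vartheta_\pm}{|B_R|-\vartheta_\pm V}\bigg].
\end{equation}
Note that $|\supp u|<|\Omega|$ for every $u\in C_c^\infty(\Omega)$, so we may always take $V=|\Omega|$.

\medskip
\noindent{\bf Proof of Theorem \ref{crit}.}
\emph{The inequality.} Take $V=|B_R|$ and $x=\sqrt2-1$. Since $1-\vartheta_\pm=(1-x)\theta_\mp$, we have
\[
\frac{\vartheta_\pm}{1-\vartheta_\pm}=\frac1{(1-x)\theta_\mp}-1,\qquad \frac1{\theta_+}+\frac1{\theta_-}=\frac1{\theta_+\theta_-}.
\]
Hence the sum in \eqref{master} equals
\[
\frac1{\theta_+\theta_-V}\bigg[x\,\frac{\Lambda_RV}{\psi(V)}-\frac{1+x}{1-x}\bigg].
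\]
Our choice of $x$ gives $\frac{1+x}{x(1-x)}=3+2\sqrt2$, so this is nonnegative by \eqref{cond}. We conclude that
\begin{equation}\label{rem}
D(u)\ge\frac K{1+K}\,\mathcal R(u)\ge0\qquad\text{for all }u\in C_c^\infty(\Omega).
\end{equation}
Thus $\Lambda(\Omega)\ge\Lambda_R$. Taking $\Omega=B_R$ shows that $\Lambda(B_R)=\Lambda_R$.

\smallskip
\emph{Equality forces a radial minimizer.} Suppose $\Lambda(\Omega)=\Lambda_R$. The infimum is attained by some $u\in H_0^2(\Omega)$, which is real analytic in $\Omega$ because $\Delta^2u+\Lambda_R\Delta u=0$. Restricting $u$ to a component, we may assume that it vanishes outside a single component $\Omega_0$ of $\Omega$.

Let $O\Subset\Omega_0$ be a small ball on which $\nabla u\ne0$. Using a cut-off function, choose $u_j\in C_c^\infty(\Omega)$ with $u_j\to u$ in $H^2$ and $u_j=u$ on $O$. Then $D(u_j)\to0$, so by \eqref{rem} there are Borel functions $g_j$ with
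\[
\int_O\big|(\nabla^2u+g_j(u)\Id)\Pi\big|^2\to0 .
\]
Along a subsequence the integrand tends to zero a.e. Hence $(\nabla^2u)\Pi=-g(u)\Pi$ a.e.\ in $O$, for some Borel function $g$.

Since $u$ is smooth, this has two consequences in $O$. First, $\nabla|\nabla u|^2=2(\nabla^2u)\nabla u$ is normal to the level sets of $u$. So $|\nabla u|$ is locally constant on them, and they are parallel hypersurfaces. Second, they are totally umbilical with locally constant principal curvatures. Thus, near some point, $u$ is a function of the signed distance from a hypersurface $\Sigma$ which is a geodesic sphere, a horosphere, a hyperplane or an equidistant hypersurface.

Let $\Gamma$ be the identity component of the group of isometries preserving $\Sigma$. Its orbits are the hypersurfaces parallel to $\Sigma$, together with the centre if $\Sigma$ is a sphere. Every Killing field $X$ of $\Gamma$ satisfies $Xu=0$ on an open subset of $\Omega_0$. By analyticity $Xu=0$ in $\Omega_0$, hence a.e.\ in $\hn$. So $u$ is $\Gamma$-invariant. As $u$ has bounded support, $\Sigma$ must be a sphere, and $u$ is radial.

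\smallskip
\emph{The set is a ball.} Let $E:=\{\nabla u\neq0\}$. This is a radial set, contained in $\Omega$ up to a null set, and $\Delta u=0$ a.e.\ outside it. Put $m(r):=|E\cap B_r|$. Then $-\int_{B_r}\Delta u=F(m(r))$ for a function $F\in H_0^1(0,|E|)$, which we extend by zero to $(0,V)$. We have
\[
\int(\Delta u)^2=\int_0^V(F')^2\,dm,\qquad
\int|\nabla u|^2=\int_E\frac{F(m(r))^2}{I(|B_r|)^2}\le\int_0^V\frac{F^2}{I^2}\,dm .
\]
By \eqref{Fstar}, $F_*$ is the first Dirichlet eigenfunction of $-d^2/dm^2$ on $(0,V)$ with weight $I^{-2}$. Hence $\int(F')^2\ge\Lambda_R\int F^2/I^2$, with equality only for multiples of $F_*$. Since $D(u)=0$, both inequalities are equalities. Therefore $|E|=V$ and $m(r)=|B_r|$ a.e.\ on $E$. This means that $E$, and with it $\Omega$, coincides with $B_R$ up to a null set. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
We check \eqref{cond}, which reads $\Lambda_R\ge(3+2\sqrt2)\psi(V)/V$ with $V=|B_R|$. The substitution $y=Z\sinh^{(N+1)/2}r$ turns \eqref{Z} into
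\[
-y''+\frac{N^2-1}{4\sinh^2r}\,y=\Big(\Lambda_R-\frac{(N-1)^2}4\Big)y,\qquad y(0)=y(R)=0 .
\]
Using first $\sinh^{-2}r>0$ and then $\sinh^{-2}r\ge r^{-2}-\frac13$, we obtain
\begin{equation}\label{lower}
\Lambda_R\ge\frac{(N-1)^2}{4}+\frac{\pi^2}{R^2},\qquad
\Lambda_R\ge\frac{j_{N/2,1}^2}{R^2}+\frac{(N-1)(N-2)}6,
\end{equation}
where $j_{\nu,k}$ is the $k$-th positive zero of the Bessel function $J_\nu$. We shall use that $3+2\sqrt2<5.83$ and $(3+2\sqrt2)^2<34$.

Let $N\ge25$. If $R\le2$, then
\[
\Lambda_R\ge\frac{(N-1)^2}4+\frac{\pi^2}4\ge5.83\,N\ge5.83\,\frac{\psi(V)}V .
\]
If $R>2$, recall from \eqref{psi} that $\psi(V)/V$ is $N$ minus the mean value of $\tanh^2r$ on $B_R$. Since $|B_1|\le2^{-N}|B_2|$, this mean value is at least $(1-2^{-N})\tanh^21>\frac12$. So it suffices to observe that $(N-1)^2/4\ge5.83\,(N-\frac12)$ for $N\ge25$.

Now let $N\ge2$ and $R\le1$. Rayleigh's identity
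\[
\sum_kj_{\nu,k}^{-4}=\frac1{16(\nu+1)^2(\nu+2)},
\]
see \cite[\S15.51]{Wa}, together with \eqref{lower} gives
\[
\Lambda_R^2\ge j_{N/2,1}^4\ge2(N+2)^2(N+4)=34N^2+2N(N-4)(N-5)+32>34N^2 .
\]
As $\psi(V)\le NV$, condition \eqref{cond} follows. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{rest}.}
Use \eqref{master} with $V=|\Omega|$ and $x=1$, so that $K=\Lambda_R$ and $\vartheta_\pm=1$. By \eqref{lower} and the assumption on $|\Omega|$,
\[
\frac{\Lambda_R}{\psi(V)}\ge\frac{(N-1)^2}{4NV}\ge\frac1{|B_R|-V}.
\]
Hence both brackets in \eqref{master} are nonnegative. \hfill$\Box$

\section{Proofs of Lemma \ref{tal} and Theorem \ref{hess}}\label{abstractproofs}

By the definition of $\sigma_\pm$ and $F_\pm$, for every bounded Borel function $\phi$ we have
\begin{equation}\label{push}
\mp\int_{E_\pm}\phi(\sigma_\pm)\,\Delta u=\theta_\pm\int_0^V\phi\,F_\pm'\,dm,\qquad
\int_{E_\pm}\phi(\sigma_\pm)^2\le\theta_\pm\int_0^V\phi^2\,dm .
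\end{equation}

\medskip
\noindent{\bf Proof of Lemma \ref{tal}.}
Taking $\phi=F_\pm'$ in \eqref{push} and applying the Cauchy--Schwarz inequality gives $\theta_\pm\int_0^V(F'_\pm)^2\le\int_{E_\pm}(\Delta u)^2$. This proves \eqref{T1}.

Next, for a.e.\ $t\in(0,\max(\pm u))$, the isoperimetric inequality, the Cauchy--Schwarz inequality and \eqref{flux} give
\[
I(\mu_\pm(t))^2\le\Per(\{\pm u>t\})^2\le-\mu_\pm'(t)\,\theta_\pm F_\pm\big(\mu_\pm(t)/\theta_\pm\big).
\]
By the coarea formula it follows that
\[
\int_{E_\pm}|\nabla u|^2=\int\theta_\pm F_\pm(\mu_\pm/\theta_\pm)\,dt
\le\int\frac{\theta_\pm^2F_\pm(\mu_\pm/\theta_\pm)^2}{I(\mu_\pm)^2}\,(-\mu_\pm')\,dt .
\]
The substitution $\mu_\pm(t)=\theta_\pm m$ yields \eqref{T2}. \hfill$\Box$

\medskip
The proof of Theorem \ref{hess} rests on a monotonicity property of the Bessel pair.

\begin{lemma}\label{mono}
The functions $a:=-Z'/Z$ and $b:=a\coth r$ are positive and increasing on $(0,R)$.
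\end{lemma}

\begin{proof}
We have $Z'<0$ on $(0,R)$, because $(Z'\sinh^{N+1}r)'<0$. So $a$ and $b$ are positive. Equation \eqref{Z} is equivalent to
\begin{equation}\label{ric}
a'=\Lambda_R+N-(N+1)b+a^2 .
\end{equation}
With $T:=\tanh r$ and $a=Tb$, this becomes
\[
Tb'=\Lambda_R+N-(N+2)b+T^2(b^2+b).
\]
The function $b$ is smooth and even near $0$. Writing $b=b_0+b_1r^2+O(r^4)$, we find $b_0=(\Lambda_R+N)/(N+2)$ and $(N+4)b_1=b_0^2+b_0>0$. So $b'>0$ for small $r>0$. At a first positive zero of $b'$ we would have $b''\le0$, whereas differentiating the equation gives $Tb''=2TT'(b^2+b)>0$ there. Thus $b$ is increasing, and so is $a=Tb$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{hess}.}
Define
\[
g(\pm t):=\pm\frac{F_\pm}{\psi}\big(\mu_\pm(t)/\theta_\pm\big)\qquad\text{for }0<t<\max(\pm u),
\]
and $g:=0$ elsewhere. This function is bounded, since $|F_\pm(m)|\le m\|\Delta u\|_\infty$ and $\psi(m)\ge(N-1)m$. By \eqref{flux}, $\pm g(\pm t)>0$ for a.e.\ $t\in(0,\max(\pm u))$. Let
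\[
G(t):=\int_0^tg\ge0,\qquad M:=\nabla^2u+g(u)\Id,\qquad E:=E_+\cup E_- .
\]

\smallskip
\emph{Step 1: Bochner's formula.} Since $\mathrm{Ric}=-(N-1)$, we have $\int|\nabla^2u|^2=\int(\Delta u)^2+(N-1)\int|\nabla u|^2$. Expanding $|M|^2$ and using \eqref{push} with $\phi=F_\pm/\psi$, we get
\[
\int_E|M|^2\le\int(\Delta u)^2+(N-1)\int|\nabla u|^2-\sum_\pm\theta_\pm\int_0^V\Big(\frac{2F_\pm F_\pm'}{\psi}-N\frac{F_\pm^2}{\psi^2}\Big)dm .
\]
An integration by parts and \eqref{psi} show that
\[
\int_0^V\Big(\frac{2F_\pm F_\pm'}{\psi}-N\frac{F_\pm^2}{\psi^2}\Big)dm=\frac{F_\pm(V)^2}{\psi(V)}-\int_0^V\frac{F_\pm^2}{I^2}\,dm .
\]
Moreover $|M|^2=|Me|^2+|M\Pi|^2$, and $\int_E|M\Pi|^2\ge\mathcal R(u)$. Hence \eqref{H} follows once we prove that
\begin{equation}\label{key}
\int_E|Me|^2\ge(\Lambda_R+N)\int|\nabla u|^2 .
\end{equation}

\smallskip
\emph{Step 2: rearrangements.} Let $S:=\supp u$. For a measurable $h\ge0$ on $S$, let $h^*$ be its decreasing rearrangement on $(0,|S|)$. By Ryff's theorem \cite[Ch.~2, \S7]{BS} there is a measure preserving map $\tau_h:S\to(0,|S|)$ with $h=h^*\circ\tau_h$. Outside the level sets of $h$ which have positive measure, $\tau_h(y)=|\{h>h(y)\}|$ for a.e.\ $y$. If $\phi$ is bounded and nonincreasing and $\tau:S\to(0,|S|)$ is measure preserving, the Hardy--Littlewood inequality gives
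\begin{equation}\label{HL}
\int_S\phi(\tau)\,h\le\int_S\phi(\tau_h)\,h .
\end{equation}
The reverse inequality holds if $\phi$ is nondecreasing.

From now on we regard $a$ and $b$ as functions of $m=|B_r|$. They are bounded on $(0,|S|)$, because $|S|<|B_R|$. Put $\lambda:=\Lambda_R+N-2b$, which is decreasing by Lemma \ref{mono}. By \eqref{psi} and \eqref{ric},
\[
aI=b\psi,\qquad \frac d{dm}(aI)=\lambda+a^2 .
\]
Therefore, for every bounded $h\ge0$ on $S$, the layer cake formula gives
\begin{equation}\label{cake}
\int_0^\infty(aI)\big(|\{h>s\}|\big)\,ds=\int_S(\lambda+a^2)(\tau_h)\,h .
\end{equation}

\smallskip
\emph{Step 3: the level sets of $P$.} Let $Q:=G(u)$ and $P:=|\nabla u|^2+2Q$. The function $P$ is nonnegative and Lipschitz, and it vanishes outside $S$. Its gradient equals $2|\nabla u|\,Me$ a.e.\ on $E$ and vanishes a.e.\ outside $E$. Hence, a.e.\ on $S$,
\[
\mathbf 1_E\,|Me|^2\ge a(\tau_P)\,|\nabla P|-a(\tau_P)^2\,|\nabla u|^2 .
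\]
Since $\nabla P=0$ a.e.\ on each level set of $P$, the coarea formula, the isoperimetric inequality and \eqref{cake} give
\[
\int_Sa(\tau_P)\,|\nabla P|=\int_0^\infty a\big(|\{P>s\}|\big)\Per(\{P>s\})\,ds\ge\int_S(\lambda+a^2)(\tau_P)\,P .
\]
Substituting $|\nabla u|^2=P-2Q$, we arrive at
\[
\int_E|Me|^2\ge\int_S\lambda(\tau_P)\,P+2\int_Sa(\tau_P)^2\,Q .
\]
Now $\lambda$ is decreasing and $a^2$ is increasing. By \eqref{HL}, applied with $h=P$ to the first integral and in reversed form with $h=Q$ to the second, neither integral increases when $\tau_P$ is replaced by $\tau_Q$. Set $\nu(s):=|\{Q>s\}|$. Using \eqref{cake} with $h=Q$, we obtain
\begin{align}
\int_E|Me|^2&\ge\int_S\lambda(\tau_Q)\,|\nabla u|^2+2\int_S(\lambda+a^2)(\tau_Q)\,Q\notag\\
&=(\Lambda_R+N)\int|\nabla u|^2+2\bigg[\int_0^\infty b(\nu)\,\psi(\nu)\,ds-\int_Eb(\tau_Q)\,|\nabla u|^2\bigg].\label{almost}
\end{align}

\smallskip
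\emph{Step 4: the bracket in \eqref{almost} is nonnegative.} The map $t\mapsto s=G(\pm t)$ is Lipschitz and strictly increasing on $[0,\max(\pm u)]$. In particular each level set of $Q$ meets $E$ in a null set, so $\tau_Q=\nu(Q)$ a.e.\ on $E$. Put
\[
m_\pm(s):=\frac{|E_\pm\cap\{Q>s\}|}{\theta_\pm},
\]
so that $m_\pm(G(\pm t))=\mu_\pm(t)/\theta_\pm$. By \eqref{flux} and the definition of $g$, for a.e.\ $t$ in this interval,
\[
\int_{\{u=\pm t\}}|\nabla u|=\theta_\pm\,\psi\big(m_\pm(G(\pm t))\big)\,|g(\pm t)| .
\]
The coarea formula and the substitution $s=G(\pm t)$, $ds=|g(\pm t)|\,dt$, then give
\[
\int_Eb(\tau_Q)\,|\nabla u|^2=\int_0^\infty b(\nu)\,\big[\theta_+\psi(m_+)+\theta_-\psi(m_-)\big]\,ds .
\]
Since $\psi$ is concave and increasing,
\[
\theta_+\psi(m_+)+\theta_-\psi(m_-)\le\psi(\theta_+m_++\theta_-m_-)\le\psi(\nu).
\]
As $b\ge0$, the bracket in \eqref{almost} is nonnegative. This proves \eqref{key} and the theorem. \hfill$\Box$

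\section*{Appendix: the buckling load in positive curvature}

In positive curvature the extra term in \eqref{H} changes sign. There is then no need to separate the positive and the negative part of $u$, and no restriction on the dimension appears.

\medskip
\noindent{\bf Theorem A.} \emph{Let $\mathcal M$ be a closed connected Riemannian manifold of dimension $N\ge2$ with $\mathrm{Ric}\ge N-1$. Let $\Omega\subset\mathcal M$ be open, and let $B\subset\mathbb S^N$ be a geodesic ball with $|\Omega|/|\mathcal M|=|B|/|\mathbb S^N|\le\frac12$. Then $\Lambda(\Omega)\ge\Lambda(B)$.}

\begin{proof}
Multiply the measure of $\mathcal M$ by a constant so that $|\mathcal M|=|\mathbb S^N|$. The L\'evy--Gromov inequality \cite[Appendix C]{Gr} then reads $\Per(E)\ge I(|E|)$, where $I$ is now the isoperimetric profile of $\mathbb S^N$. Given $u\in C_c^\infty(\Omega)$, choose a ball $B_R\subset B$ with $R<\pi/2$ and $|\supp u|<V:=|B_R|$. On $(0,R)$ put $T:=\tan r$ and $\psi:=IT$. Then $I$ and $\psi$ are increasing, and $(\psi'-N)/\psi^2=1/I^2$.

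Let $Z$ be the first Dirichlet eigenfunction of a ball of radius $R$ in $\mathbb S^{N+2}$, with eigenvalue $\eta$. We have $\eta>N+2$, because $R<\pi/2$. Testing with $\int_r^RZ(s)\sin s\,ds$ shows that $\Lambda(B)\le\eta+N$. The functions $a:=-Z'/Z$ and $b:=a/T$ satisfy
\[
Tb'=\eta-(N+2)b+T^2(b^2-b),\qquad b(0)=\frac{\eta}{N+2}>1 .
\]
So both are increasing, by the argument of Lemma \ref{mono}.

Now use a single flux. Let $E:=\{u\ne0,\ \nabla u\ne0\}$, $\mu(t):=|E\cap\{|u|>t\}|$, and
\[
F(m):=-\int_{E\cap\{\mu(|u|)<m\}}\operatorname{sign}(u)\,\Delta u,\qquad g(\pm t):=\pm\frac F\psi(\mu(t)).
\]
The proof of \eqref{T2} gives $\int|\nabla u|^2\le\int_0^VF^2/I^2\,dm$. Steps 2--4 of the proof of Theorem \ref{hess}, with $\lambda=\eta-2b$, give $\int_E|Me|^2\ge\eta\int|\nabla u|^2$. Concavity of $\psi$ is not needed here, since Step 4 now involves a single term. Finally, Bochner's formula gives $\int(\Delta u)^2\ge\int|\nabla^2u|^2+(N-1)\int|\nabla u|^2$, and Step 1 becomes
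\[
\int(\Delta u)^2\ge\int_E|Me|^2+(N-1)\int|\nabla u|^2+\frac{F(V)^2}{\psi(V)}+\int_0^V\frac{F^2}{I^2}\,dm\ge(\eta+N)\int|\nabla u|^2 .\qedhere
\]
\end{proof}

\end{document}
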